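\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lm}{L^{\infty,1}_{x_2,x_1}}

\title[Global well-posedness of the dissipative Groma--Balogh system]
{On the global well-posedness of the dissipative Groma--Balogh system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit a 2D nonlocal system for dislocation densities with critical or subcritical dissipation.
We give a short, self-contained proof of the global well-posedness theorem of Li, Miao and Xue,
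based on a maximum principle for the mass of segments parallel to the Burgers vector.
The proof needs fewer assumptions on the data, and its pointwise bounds are uniform in time.
\end{abstract}

\maketitle

\section{Introduction}

A crystal deforms plastically through the motion of line defects called dislocations (cf.\ \cite{HL}).
Straight parallel edge dislocations are described by their traces on a transversal plane, where they glide along
a fixed vector, the Burgers vector. Groma and Balogh \cite{GB} proposed a continuum model with two families of such
defects, which the shear stress pushes in opposite directions.

With Burgers vector $e_1=(1,0)$ and with a fractional dissipation added, the model on $\R^2$ reads
\begin{equation}\label{eq rho}
\begin{cases}
  \partial_t\rho^\pm \pm u\,\partial_1\rho^\pm+\kappa|D|^\alpha\rho^\pm=0,\\
  u=\mathcal{R}_1^2\mathcal{R}_2^2(\rho^+-\rho^-),\qquad \rho^\pm|_{t=0}=\rho^\pm_0 .
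\end{cases}
\end{equation}
Here $\kappa\geq0$, $\alpha\in\,]0,2]$, $|D|=(-\Delta)^{1/2}$ and $\mathcal{R}_i=\partial_i/|D|$.
The unknowns $\rho^\pm$ are the plastic deformations, and the scalar $u$ is the shear stress.
The dislocation densities $\theta^\pm\triangleq\partial_1\rho^\pm$ satisfy
\begin{equation}\label{eq theta}
\begin{cases}
  \partial_t\theta^\pm \pm \partial_1(u\,\theta^\pm)+\kappa|D|^\alpha\theta^\pm=0,\\
  u=U(\theta^+-\theta^-),\quad U\triangleq\mathcal{R}_1\mathcal{R}_2^2|D|^{-1},\qquad
  \theta^\pm|_{t=0}=\theta^\pm_0 .
\end{cases}
\end{equation}
Non-negative densities have primitives that do not decay. As in \cite{LMX}, the velocity in \eqref{eq rho}
is therefore always understood through the formula in \eqref{eq theta}.

For $\kappa=0$, Cannone, El Hajj, Monneau and Ribaud \cite{CEMR} constructed global weak solutions with periodic
densities, El Hajj \cite{El} obtained local solutions in H\"older spaces, and Wan and Chen \cite{WC} proved
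long-time existence under a smallness assumption. The dissipative system was studied by Li, Miao and Xue
\cite{LMX}, whose main theorem is global well-posedness for $\kappa=1$ and $\alpha\in[1,2]$.
We know of no other proof of that theorem, and our aim is to give a simpler one.
No result of \cite{LMX} will be used, so we begin by reproving the local theory \cite[Theorem 1.1]{LMX}.

\begin{theorem}\label{thm local}
Let $\kappa\geq0$, $\alpha\in\,]0,2]$, $p\in\,]1,2[$ and $m>2$. For real data $\theta_0^\pm\in H^m\cap L^p$,
the system \eqref{eq theta} has a unique maximal solution $\theta=(\theta^+,\theta^-)\in C([0,T^*[;H^m\cap L^p)$.
Its lifespan $T^*$ is bounded from below in terms of $\|\theta_0\|_{H^m\cap L^p}$, and
$\theta\in C^1([0,T^*[;H^{m-\max\{1,\alpha\}})$. If $T^*$ is finite, then
$\int_0^{T^*}\|\theta(t)\|_{L^\infty}\dd t=\infty$.
\end{theorem}

To return to the deformations, set $P_t\triangleq e^{-\kappa t|D|^\alpha}$ and
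\begin{equation*}
  \rho^\pm(t,x)\triangleq\int_{-\infty}^{x_1}\theta^\pm(t,s,x_2)\dd s,\qquad
  \|f\|_{\Lm}\triangleq\operatorname*{ess\,sup}_{x_2\in\R}\int_\R|f(x)|\dd x_1 .
\end{equation*}

\begin{proposition}\label{prop rho}
In Theorem \ref{thm local}, suppose that $m>4$ and that $\theta_0^\pm$ are non-negative and belong to $\Lm$.
Then the following holds for $t\in[0,T^*[$.
\begin{enumerate}[(1)]
\item $\theta^\pm\geq0$.
\item $0\leq\rho^\pm\leq\|\theta_0^\pm\|_{\Lm}$ everywhere, so that
$\|\theta^\pm(t)\|_{\Lm}\leq\|\theta^\pm_0\|_{\Lm}$. Moreover,
\begin{equation}\label{eq mild}
  \rho^\pm(t)=P_t\rho_0^\pm\mp\int_0^tP_{t-s}(u\,\theta^\pm)(s)\dd s .
\end{equation}
\item If $\partial_2^3\rho_0^\pm\in L^\infty$, then $(\rho^+,\rho^-)$ belongs to $C([0,T^*[;W^{2,\infty})$ and is a
classical solution of \eqref{eq rho}.
\end{enumerate}
\end{proposition}

\begin{remark}
The identity \eqref{eq mild} is proved first and the rest of (2) and (3) is read off from it.
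This replaces the cut-off and limiting arguments of \cite[Section 4]{LMX}.
\end{remark}

We turn to the global problem. For $\alpha=1$ the bound on $\rho^\pm$ is invariant under scaling, as for the critical
surface quasi-geostrophic (SQG) equation. Global regularity for critical SQG is due to Kiselev, Nazarov and Volberg
\cite{KNV}, who found a preserved Lipschitz modulus of continuity, and to Caffarelli and Vasseur \cite{CV}, whose
argument uses incompressibility. Building on \cite{ConV}, Constantin, Tarfulea and Vicol \cite{CTV} propagated a
small H\"older exponent and then upgraded it, and Caselli \cite{Cas} recently shortened their proof.
These last proofs absorb the velocity increment into the dissipation of the transported scalar.
That step has no evident counterpart for \eqref{eq rho}, because $u$ depends on $\rho^-$, whose dissipation is absent
from the equation of $\rho^+$. The proof in \cite{LMX} carries the method of \cite{KNV} over to the non-decaying pair
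$(\rho^+,\rho^-)$. We work instead with the densities, and prove the following.

\begin{theorem}\label{thm glob}
Let $\kappa=1$, $\alpha\in[1,2]$, $p\in\,]1,2[$ and $m>4$. For non-negative data
$\theta_0^\pm\in H^m\cap L^p\cap\Lm$, the system \eqref{eq theta} has a unique global solution
\begin{equation*}
  (\theta^+,\theta^-)\in C([0,\infty[;H^m\cap L^p)\cap L^\infty([0,\infty[;\Lm\cap W^{2,\infty}).
\end{equation*}
If in addition $\partial_2^3\rho_0^\pm\in L^\infty$, then
$(\rho^+,\rho^-)\in L^\infty([0,\infty[;W^{3,\infty})\cap C([0,\infty[;W^{2,\infty})$
is a classical solution of \eqref{eq rho}.
\end{theorem}

This contains \cite[Theorem 1.4]{LMX}, where it is also assumed that $\partial_2^k\rho_0^\pm$, $k=1,2,3$,
are bounded and tend to zero as $x_1\to-\infty$. The heart of our proof is the inequality
\begin{equation}\label{eq key}
  \int_0^h\theta^\pm(t,x+se_1)\dd s\leq\varepsilon\log\log\big(e+\lambda\sqrt h\,\big),
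  \qquad x\in\R^2,\ h>0,
\end{equation}
for a small $\varepsilon$ and a large $\lambda$. It simplifies the argument of \cite{LMX} in four ways.
\begin{enumerate}[(a)]
\item The mass of a short segment decays as $|x|\to\infty$, and the right side has infinite slope at $h=0$.
A first contact thus exists by compactness. Neither an estimate of $\nabla\rho^\pm$ near infinity nor an analysis of
coinciding points is needed.
\item Since $\theta^\pm\geq0$, the velocity increment is bounded by an absolutely convergent integral.
The lemma of \cite{KNV} on singular integrals and moduli of continuity is not needed.
\item The fractional dissipation is bounded from below by adding the masses of two adjacent segments.
This replaces the integral formula of \cite{KNV} for the dissipation.
\item One explicit function serves for all $h$ and all $\alpha\in[1,2]$, in place of piecewise defined moduli that
are checked range by range.
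\end{enumerate}
The price is that \eqref{eq key} is only a H\"older bound. A single application of Duhamel's formula upgrades it.
The same application gives the $W^{3,\infty}$ bound on the whole half-line, whereas the estimate in
\cite[Section 4.3]{LMX} depends on the time interval.

\begin{remark}
Several ideas are borrowed. The first-contact argument, the doubly logarithmic growth and the function $\Omega$
below come from \cite{KNV}, and the use of one modulus for both species comes from \cite{LMX}.
Proving a H\"older bound first is the strategy of \cite{CTV}. Barriers for the mass of balls are used for radial
chemotaxis in \cite{BKZ}. A quadratic analogue of Lemma \ref{lem diss}, also based on a growth condition on the
modulus, appears in \cite{ACILN}. Freezing a H\"older drift along its flow is the method of \cite{Sil} and, in Duhamel
form, of \cite{CMP}. Our contribution is the reduction to \eqref{eq key} and its short proof.
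\end{remark}

Section \ref{sec prel} contains the auxiliary lemmas. Sections \ref{sec local}, \ref{sec rho} and \ref{sec glob} prove
the three statements above in turn, and the appendix allows two different orders of dissipation.

We write $a\lesssim b$ for $a\leq Cb$. Such constants may depend on $\alpha$, $m$ and $p$, but never on time, on the
data, or on $\varepsilon$ and $\lambda$. The norm of a pair is the sum of the norms of its components.

\section{Preliminaries}\label{sec prel}

\subsection{Functional spaces and auxiliary lemmas}

Fix a radial $\chi\in C_c^\infty(\{|\zeta|<2\})$ with $0\leq\chi\leq1$ and $\chi=1$ on the unit disc.
For $j\in\mathbb{Z}$ put $S_j\triangleq\chi(2^{-j}D)$ and $\dot\Delta_j\triangleq S_{j+1}-S_j$.
Let $\Delta_{-1}\triangleq S_0$ and $\Delta_j\triangleq\dot\Delta_j$ for $j\geq0$, so that $\|f\|_{H^s}^2$ is
equivalent to $\sum_{j\geq-1}2^{2js}\|\Delta_jf\|_{L^2}^2$. We freely use the inequalities of Bernstein, Sobolev and
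Hardy--Littlewood--Sobolev (cf.\ \cite{BCD}).

For $\alpha<2$ and $f\in C_b^2(\R^2)$ one has (cf.\ \cite{DI})
\begin{equation}\label{eq frac}
  |D|^\alpha f(x)=c_\alpha\,\mathrm{p.v.}\int_{\R^2}\frac{f(x)-f(x+y)}{|y|^{2+\alpha}}\dd y,\qquad c_\alpha>0 .
\end{equation}
The operators $P_t$ are convolutions with probability measures. They form a strongly continuous semigroup on $L^p$,
on $H^s$ and on the bounded uniformly continuous functions. For $f\in W^{3,\infty}$, the function $P_tf$ solves
$(\partial_t+\kappa|D|^\alpha)P_tf=0$ classically.

\begin{lemma}\label{lem heat}
Let $\kappa=1$, $\alpha\in[1,2]$, $t\in\,]0,1]$, and let $F$ be bounded. Then $P_tF$ is smooth and
$\|\nabla^3P_tF\|_{L^\infty}\lesssim t^{-3}\|F\|_{L^\infty}$.
If $|F(y)-F(a)|\leq B|y-a|^{1/2}$ for some $a$ and all $y$, then $|\nabla P_tF(a)|\lesssim Bt^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\Gamma_t$ be the kernel of $P_t$. Since $\zeta e^{-|\zeta|^\alpha}\in H^2$, we have
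$(1+|y|)^2\nabla\Gamma_1\in L^2$, and so $(1+|y|)^{1/2}\nabla\Gamma_1\in L^1$ by the Cauchy--Schwarz inequality.
Scaling gives
\begin{equation*}
  \|\nabla\Gamma_t\|_{L^1}\lesssim t^{-1/\alpha}\leq t^{-1},\qquad
  \big\||y|^{1/2}\nabla\Gamma_t\big\|_{L^1}\lesssim t^{-1/(2\alpha)}\leq t^{-1/2}.
\end{equation*}
The claims follow from the semigroup property and from $\int\nabla\Gamma_t=0$.
\end{proof}

The fundamental solution of $\Delta^2$ is $\frac1{8\pi}|y|^2\log|y|$, and $U=\partial_1\partial_2^2\Delta^{-2}$. Hence
\begin{equation}\label{eq K}
  Ug=K*g,\qquad K(y)=\frac{y_1(y_1^2-y_2^2)}{4\pi|y|^4},\qquad
  |K(y)|\lesssim|y|^{-1},\quad|\nabla K(y)|\lesssim|y|^{-2}.
\end{equation}
The symbol of $\nabla U$ is homogeneous of degree zero and smooth away from the origin.
Thus, with $\frac1q=\frac1p-\frac12$,
\begin{equation}\label{eq U}
  \|Ug\|_{L^q}\lesssim\|g\|_{L^p},\qquad \|\nabla Ug\|_{H^s}\lesssim\|g\|_{H^s},\qquad
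  \|\dot\Delta_j\nabla Ug\|_{L^\infty}\lesssim\|\dot\Delta_jg\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{lem prod}
Let $m>2$, $p\in\,]1,2[$, $f\in H^m$, $g\in H^m\cap L^p$ and $v=Ug$.
\begin{enumerate}[(1)]
\item $\|\partial_1(vf)\|_{L^p}\lesssim\|g\|_{L^2\cap L^p}\|f\|_{H^1}$.
\item $\|v\|_{L^\infty}\lesssim\|g\|_{H^1\cap L^p}$, and
$\|vf\|_{H^s}\lesssim\|g\|_{H^{s-1}\cap L^p}\|f\|_{H^s}$ for $s\in\{2,m\}$.
\item For $j\geq-1$ we have $|\langle\Delta_j\partial_1(vf),\Delta_jf\rangle_{L^2}|\leq r_j\|\Delta_jf\|_{L^2}$, where
\begin{equation*}
  \|(2^{jm}r_j)\|_{\ell^2}\lesssim\|\nabla v\|_{L^\infty}\|f\|_{H^m}+\|g\|_{H^m}\|f\|_{L^\infty}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The left side is at most $\|v\|_{L^q}\|\partial_1f\|_{L^2}+\|\partial_1v\|_{L^2}\|f\|_{L^q}$, and $H^1\subset L^q$.

(2) The function $S_0v$ and each of its derivatives are bounded by a multiple of $\|v\|_{L^q}$.
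The rest $v-S_0v$ lies in the algebra $H^s$, with norm at most $C\|g\|_{H^{s-1}}$.

(3) Put $a=S_{j-3}v$ and $f_j=\sum_{|k-j|\leq3}\Delta_kf$. By the location of the spectra,
\begin{equation*}
  \Delta_j\partial_1(vf)=a\,\partial_1\Delta_jf+[\Delta_j\partial_1,a]f_j+\Delta_j\partial_1\big((v-a)f\big).
\end{equation*}
The first term contributes $-\frac12\int\partial_1a\,|\Delta_jf|^2$. The kernel $k_j$ of $\Delta_j\partial_1$ satisfies
$\int|y||k_j(y)|\dd y\lesssim1$, so the commutator has $L^2$ norm at most $C\|\nabla a\|_{L^\infty}\|f_j\|_{L^2}$.
We may therefore take
\begin{equation*}
  r_j=C\|\nabla v\|_{L^\infty}\|f_j\|_{L^2}+C2^j\|v-S_{j-3}v\|_{L^2}\|f\|_{L^\infty}.
\end{equation*}
Finally, $\sum_j2^{2j(m+1)}\|v-S_{j-3}v\|_{L^2}^2\lesssim\|g\|_{H^m}^2$ by Plancherel's theorem.
\end{proof}

\subsection{Modulus of continuity}

For $\varepsilon,\lambda>0$ and $h\geq0$ we set
\begin{equation*}
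  \ell(h)\triangleq\log\big(e+\lambda\sqrt h\,\big),\qquad \omega(h)\triangleq\varepsilon\log\ell(h),\qquad
  A\triangleq\varepsilon\lambda/e .
\end{equation*}

\begin{definition}
Write $I_hf(x)\triangleq\int_0^hf(x+se_1)\dd s$. A continuous function $f\geq0$ is \emph{dominated by} $\omega$ if
$I_hf(x)\leq\omega(h)$ for all $x\in\R^2$ and $h>0$.
\end{definition}

In other words, $\omega$ is a modulus of continuity, in the variable $x_1$ alone, for a primitive of $f$.
By Fubini's theorem, such an $f$ satisfies
\begin{equation}\label{eq square}
  \int_Qf\leq r\,\omega(r)\qquad\text{for every square $Q$ of side $r$ parallel to the axes.}
\end{equation}

\begin{lemma}\label{lem omega}
The function $\omega$ is concave and unbounded, with $\omega(0)=0$, $\omega'>0$ and $\omega'(0+)=\infty$.
The quotient $\omega(h)/\sqrt h$ is non-increasing and at most $A$. Moreover,
\begin{gather}
  2\omega''(h)\leq-\omega'(h)/h,\qquad \ell(h)\,\omega'(h)\leq\varepsilon/h,\label{eq omega}\\
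  \Omega(h)\triangleq\int_0^\infty\min\Big\{1,\frac hr\Big\}\frac{\omega(r)}r\dd r
  \leq4\min\big\{\ell(h)\,\omega(h),\,A\sqrt h\,\big\}.\label{eq Omega}
\end{gather}
\end{lemma}

\begin{proof}
As a function of $s=\lambda\sqrt h$, $\omega$ is increasing, concave and unbounded, and it vanishes at $0$ with slope
$\varepsilon/e$. This gives everything up to and including the first inequality in \eqref{eq omega}, as well as
$\Omega(h)\leq4A\sqrt h$. The second inequality in \eqref{eq omega} follows from $\ell\omega'=\varepsilon\ell'$ and
$2h\ell'=s/(e+s)$. Since $\varepsilon s\geq e\omega$, we also have
\begin{equation*}
  2h\,(\ell\omega)'=\frac{s(\omega+\varepsilon)}{e+s}\geq\omega ,
\end{equation*}
so the range $r<h$ contributes at most $2\ell(h)\omega(h)$ to $\Omega(h)$. For $r>h$ we have
$\omega(r)\leq\omega(h)\sqrt{r/h}$, so this range contributes at most $2\omega(h)\leq2\ell(h)\omega(h)$.
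\end{proof}

The next two lemmas control the velocity and the dissipation.

\begin{lemma}\label{lem vel}
There is an absolute constant $C_0$ such that $|Uf(x)-Uf(x')|\leq C_0\,\Omega(|x-x'|)$ whenever $f\in H^2\cap L^p$ is
dominated by $\omega$.
\end{lemma}

\begin{proof}
Let $h=|x-x'|$ and
\begin{equation*}
  k(\sigma)\triangleq\int_\sigma^\infty\min\Big\{1,\frac hr\Big\}\frac{\mathrm{d}r}{r^2}
  \geq\frac12\min\Big\{\frac1\sigma,\frac h{\sigma^2}\Big\}.
\end{equation*}
By \eqref{eq K}, $|K(x-y)-K(x'-y)|\lesssim k(|x-y|)+k(|x'-y|)$. Here we use the mean value theorem if
$|x-y|\geq2h$ and the triangle inequality otherwise. By Fubini's theorem and \eqref{eq square},
\begin{equation*}
  \int_{\R^2}k(|x-y|)f(y)\dd y
  =\int_0^\infty\min\Big\{1,\frac hr\Big\}\Big(\int_{|y-x|<r}f(y)\dd y\Big)\frac{\mathrm{d}r}{r^2}\leq4\,\Omega(h),
\end{equation*}
and the same holds at $x'$.
\end{proof}

\begin{lemma}\label{lem diss}
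Let $\alpha\in[1,2]$, and let $f\in C_b^2(\R^2)$ be dominated by $\omega$. Suppose that $I_hf(x)=\omega(h)$ for some $x$
and some $h\in\,]0,1]$ with $h\,\ell(h)\omega(h)\leq\varepsilon$. Then
\begin{equation*}
  f(x)=f(x+he_1)=\omega'(h)\qquad\text{and}\qquad
  |D|^\alpha I_hf(x)\geq\frac{c_0}\varepsilon\,(\ell\omega\omega')(h),
\end{equation*}
where $c_0>0$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
The function $(a,b,y_2)\mapsto\int_a^bf(s,y_2)\dd s-\omega(b-a)$, defined for $a<b$, has a maximum at
$(x_1,x_1+h,x_2)$. Its derivatives in $a$ and $b$ vanish there, which is the first claim. Its Laplacian there equals
$\Delta I_hf(x)-2\omega''(h)$ and is non-positive. By \eqref{eq omega} and the assumption on $h$,
\begin{equation*}
  -\Delta I_hf(x)\geq\omega'(h)/h\geq\varepsilon^{-1}(\ell\omega\omega')(h),
\end{equation*}
which is the second claim for $\alpha=2$.

For $\alpha<2$, consider the deficit $d(y)\triangleq\omega(h)-I_hf(x+y)\geq0$. Two adjacent segments of length $h$
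form one of length $2h$, and $\omega(2h)\leq\sqrt2\,\omega(h)$. Hence for every $y\in\R^2$,
\begin{equation*}
  d(y)+d(y+he_1)=2\omega(h)-I_{2h}f(x+y)\geq\omega(h)/2 .
\end{equation*}
Integration over $[-h,0]\times[0,h]$ gives $\int_{|y|\leq2h}d(y)\dd y\geq h^2\omega(h)/2$.
By \eqref{eq frac} and \eqref{eq omega},
\begin{equation*}
  |D|^\alpha I_hf(x)=c_\alpha\int_{\R^2}\frac{d(y)}{|y|^{2+\alpha}}\dd y
  \gtrsim\frac{\omega(h)}{h^\alpha}\geq\frac{\omega(h)}h\geq\frac1\varepsilon(\ell\omega\omega')(h).\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm local}}\label{sec local}

We use the standard scheme for transport-diffusion equations (cf.\ \cite[Chapter 3]{BCD} and \cite[Section 3]{LMX}).
Put $Y\triangleq H^m\cap L^p$ and $Z\triangleq H^1\cap L^p$. Let $E_{R,T}$ be the closed subset of $C([0,T];Z)$ formed by the
pairs $g=(g^+,g^-)$ with $\sup_t\|g(t)\|_Y\leq R$. For $g\in E_{R,T}$, consider the linear problem
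\begin{equation}\label{eq lin}
  \partial_tf^\pm\pm\partial_1(vf^\pm)+\kappa|D|^\alpha f^\pm=0,\qquad v=U(g^+-g^-),\qquad f|_{t=0}=\theta_0 .
\end{equation}

\subsection{A priori estimates}\label{subsec apriori}

Let $f\in L^\infty([0,T];H^m)$ solve \eqref{eq lin}, so that $\partial_tf\in L^\infty([0,T];L^2)$.
The $L^2$ energy estimate for each block and Lemma \ref{lem prod}-(3) give
\begin{equation*}
  \sup_{s\leq t}\|\Delta_jf^\pm(s)\|_{L^2}\leq\|\Delta_j\theta_0^\pm\|_{L^2}+\int_0^tr^\pm_j(s)\dd s .
\end{equation*}
Multiplying by $2^{jm}$ and taking the $\ell^2$ norm, we obtain
\begin{equation}\label{eq Hm}
  \|f(t)\|_{H^m}\leq C\|\theta_0\|_{H^m}
  +C\int_0^t\big(\|\nabla v\|_{L^\infty}\|f\|_{H^m}+\|g\|_{H^m}\|f\|_{L^\infty}\big)\dd s .
\end{equation}
Since the supremum in time was taken before summing, $\sum_j\Delta_jf$ converges in $H^m$ uniformly in time.
Thus $f\in C([0,T];H^m)$. Duhamel's formula and Lemma \ref{lem prod}-(1) then show that $f\in C([0,T];L^p)$ and
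\begin{equation}\label{eq Lp}
  \|f(t)\|_{L^p}\leq\|\theta_0\|_{L^p}+C\int_0^t\|g\|_{L^2\cap L^p}\|f\|_{H^1}\dd s .
\end{equation}
If $RT\leq1$, these estimates and Gronwall's inequality yield
\begin{equation}\label{eq Y}
  \sup_{t\leq T}\|f(t)\|_Y\leq C_1\|\theta_0\|_Y .
\end{equation}

\subsection{Uniqueness}

Let $RT\leq1$, and let $f,\tilde f\in E_{R,T}$ solve \eqref{eq lin} for $g,\tilde g\in E_{R,T}$ respectively.
Put $d=f-\tilde f$ and $\delta=\sup_t\|g-\tilde g\|_Z$. Then
\begin{equation*}
  \partial_td^\pm\pm\partial_1(vd^\pm)+\kappa|D|^\alpha d^\pm=\mp\partial_1\big((v-\tilde v)\tilde f^\pm\big),
  \qquad d|_{t=0}=0 .
\end{equation*}
By Lemma \ref{lem prod}-(1),(2), the right side has norm at most $CR\delta$ in $Z$. Integration by parts gives
\begin{equation*}
  |\langle\partial_1(vd^\pm),d^\pm\rangle_{H^1}|\lesssim\|\nabla v\|_{W^{1,\infty}}\|d^\pm\|_{H^1}^2
  \lesssim R\|d^\pm\|_{H^1}^2,
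\end{equation*}
so the $H^1$ energy estimate yields $\|d\|_{H^1}\lesssim RT\delta$. Duhamel's formula and Lemma \ref{lem prod}-(1) give
the same bound in $L^p$. Therefore
\begin{equation}\label{eq contr}
  \sup_{t\leq T}\|f-\tilde f\|_Z\leq C_2RT\,\sup_{t\leq T}\|g-\tilde g\|_Z .
\end{equation}
Taking $g=f$ and $\tilde g=\tilde f$ on successive short intervals proves uniqueness for \eqref{eq theta}.

\subsection{Existence}

Let $R=1+C_1\|\theta_0\|_Y$, choose $T$ with $RT=1/(1+2C_2)$, and fix $g\in E_{R,T}$.
Let $\Pi_n$ be the orthogonal projection of $L^2$ onto the frequencies $|\zeta|\leq n$.
Inserting $\Pi_n$ in front of the transport term and of the data turns \eqref{eq lin} into a linear ordinary differential
equation in $\Pi_nL^2$. Its solutions satisfy \eqref{eq Hm}, so they are bounded in $L^\infty([0,T];H^m)$ uniformly in $n$.
By linearity, a weak-$*$ limit point $f$ solves \eqref{eq lin}. By Subsection \ref{subsec apriori}, this solution is unique
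and belongs to $C([0,T];Y)$.

By \eqref{eq Y} and \eqref{eq contr}, the map $g\mapsto f$ is a contraction of $E_{R,T}$. Its fixed point
$\theta\in C([0,T];Y)$ solves \eqref{eq theta}. Lemma \ref{lem prod}-(2) gives $u\,\theta^\pm\in C([0,T];H^m)$, and the
regularity of $\partial_t\theta$ follows from the equation.

\subsection{Blowup criterion}

By \eqref{eq U} and Bernstein's inequality,
$\|\dot\Delta_j\nabla u\|_{L^\infty}\lesssim\min\{\|\theta\|_{L^\infty},2^{-|j|}\|\theta\|_{H^m}\}$.
Summation over $j\in\mathbb{Z}$ gives the usual logarithmic bound
\begin{equation*}
  \|\nabla u\|_{L^\infty}\lesssim1+\|\theta\|_{L^\infty}\log(e+\|\theta\|_{H^m}).
\end{equation*}
Let $N(t)$ be $e$ plus the right side of \eqref{eq Hm} with $f=g=\theta$. Then
$N'\lesssim(1+\|\theta\|_{L^\infty})N\log N$. If $T^*$ and $\int_0^{T^*}\|\theta\|_{L^\infty}\dd t$ were both finite,
$\|\theta\|_{H^m}$ would stay bounded, and so would $\|\theta\|_{L^p}$ by \eqref{eq Lp} and Gronwall's inequality.
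The solution could then be continued past $T^*$, a contradiction. \qed

\section{Proof of Proposition \ref{prop rho}}\label{sec rho}

Fix $T<T^*$. Since $m>4$, an element of $C([0,T];H^m)$ and its spatial derivatives up to order three are continuous and
tend to zero as $|x|\to\infty$, uniformly in $t$. In particular, \eqref{eq theta} holds pointwise.

\subsection{Proof of Proposition \ref{prop rho}-(1)}

Take $\mu>\sup_{t\leq T}\|\partial_1u\|_{L^\infty}$. If $e^{-\mu t}\theta^\pm$ took a negative value on $[0,T]\times\R^2$, it
would attain a negative minimum at a positive time. At that point $\partial_t\theta^\pm\leq\mu\theta^\pm$,
$\partial_1\theta^\pm=0$ and $|D|^\alpha\theta^\pm\leq0$. The equation would give
$0\leq(\mu\pm\partial_1u)\theta^\pm<0$.

\subsection{Proof of Proposition \ref{prop rho}-(2)}

By continuity and Fatou's lemma, the mass of $\theta_0^\pm$ on every horizontal line is at most $\|\theta_0^\pm\|_{\Lm}$.
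Hence $0\leq P_t\rho_0^\pm\leq\|\theta_0^\pm\|_{\Lm}$. Duhamel's formula reads
\begin{equation*}
  \theta^\pm=P_t\theta_0^\pm+\partial_1z^\pm,\qquad
  z^\pm(t)\triangleq\mp\int_0^tP_{t-s}(u\,\theta^\pm)(s)\dd s\in C([0,T];H^m).
\end{equation*}
Since $z^\pm$ vanishes at infinity, integration over $]-\infty,x_1]$ and Tonelli's theorem give
$\rho^\pm=P_t\rho_0^\pm+z^\pm$, which is \eqref{eq mild}. As $\rho^\pm$ is non-negative and non-decreasing in $x_1$,
the bound on $\rho^\pm$ follows by letting $x_1\to+\infty$.

\subsection{Proof of Proposition \ref{prop rho}-(3)}

Apart from $\partial_2^3\rho_0^\pm$, the third derivatives of $\rho_0^\pm$ are second derivatives of $\theta_0^\pm$.
So all of them are bounded, and $\rho_0^\pm\in W^{3,\infty}$ by interpolation. Thus
$P_t\rho_0^\pm\in C([0,T];W^{2,\infty})$ is a classical solution of the free equation. Also
$z^\pm\in C([0,T];H^m)\cap C^1([0,T];H^{m-2})$ satisfies
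$\partial_tz^\pm+\kappa|D|^\alpha z^\pm=\mp u\,\partial_1\rho^\pm$. Adding the two functions proves the claim. \qed

\section{Proof of Theorem \ref{thm glob}}\label{sec glob}

Let $\theta$ be the maximal solution, and fix $M>0$ with $M\geq\|\theta_0\|_{\Lm}$. By Proposition \ref{prop rho},
$\theta^\pm\geq0$, $0\leq\rho^\pm\leq M$ and $I_h\theta^\pm\leq M$. Let $T<T^*$ be arbitrary.

\subsection{The mass of segments}

We prove \eqref{eq key}, that is, $\theta^\pm(t)$ are dominated by $\omega$.
Set $\varepsilon\triangleq c_0/(9C_0)$, with the constants of Lemmas \ref{lem vel} and \ref{lem diss}, and define $h_0$ by
$\omega(h_0)=2M$. The value $\ell(h_0)=e^{2M/\varepsilon}$ does not depend on $\lambda$, while $h_0\to0$ as
$\lambda\to\infty$. We can thus fix $\lambda$, independently of $T$, so that
\begin{equation}\label{eq h0}
  h_0\leq1,\qquad h_0\,\ell(h_0)\,\omega(h_0)\leq\varepsilon,\qquad h_0\|\theta_0\|_{L^\infty}\leq M .
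\end{equation}
Suppose that the set
\begin{equation*}
  \mathcal{K}\triangleq\Big\{(t,x,h)\in[0,T]\times\R^2\times\,]0,\infty[\;:\ \max_\pm I_h\theta^\pm(t,x)\geq\omega(h)\Big\}
\end{equation*}
is not empty. For $(t,x,h)\in\mathcal{K}$ we have $\omega(h)\leq M$, so $h<h_0$. By concavity, one of the two densities
satisfies
\begin{equation}\label{eq large}
  \max_{0\leq s\leq h}\theta^\pm(t,x+se_1)\geq\frac{\omega(h)}h\geq\frac{2M}{h_0}>\|\theta_0\|_{L^\infty}.
\end{equation}
In particular $t>0$. Inequality \eqref{eq large} keeps $h$ away from $0$, because $\theta$ is bounded on $[0,T]\times\R^2$
and $\omega'(0+)=\infty$. It also bounds $|x|$, because $\theta$ decays uniformly at infinity. Hence $\mathcal{K}$ is compact.

Choose $(t,x,h)\in\mathcal{K}$ with the least $t$. By continuity, both $\theta^+(t)$ and $\theta^-(t)$ are dominated by $\omega$,
and for one of the signs $I_h\theta^\pm(t,x)=\omega(h)$ and $\partial_tI_h\theta^\pm(t,x)\geq0$.
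Integrate the equation of this density along the segment. By \eqref{eq h0}, Lemma \ref{lem diss} applies, so the density
equals $\omega'(h)$ at both ends. Using also Lemma \ref{lem vel} for both densities and \eqref{eq Omega}, we find
\begin{equation*}
\begin{split}
  0\leq\partial_tI_h\theta^\pm(t,x)
  &=\mp\big(u(t,x+he_1)-u(t,x)\big)\,\omega'(h)-|D|^\alpha I_h\theta^\pm(t,x)\\
  &\leq\Big(8C_0-\frac{c_0}\varepsilon\Big)(\ell\omega\omega')(h)<0 .
\end{split}
\end{equation*}
This contradiction shows that $\mathcal{K}$ is empty, and \eqref{eq key} holds on $[0,T]$.

\subsection{Bounds on the derivatives}

Let
\begin{equation*}
  X\triangleq\sup_{t\leq T}\ \max_{\pm,\,|\nu|=2}\|\partial^\nu\theta^\pm(t)\|_{L^\infty}<\infty .
\end{equation*}
We bound $X$ independently of $T$. Denote by $[\,\cdot\,]$ the H\"older seminorm of exponent $\frac12$ on $\R^2$.
Lemma \ref{lem vel} and \eqref{eq Omega} give $[u(t)]\lesssim A$.

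The operator $\dot\Delta_j$ is the convolution with $2^{2j}\psi(2^j\cdot)$ for a Schwartz function $\psi$.
Tile the plane by squares of side $2^{-j}$. By \eqref{eq square}, each has mass at most $A2^{-3j/2}$, so
$\|\dot\Delta_j\theta^\pm\|_{L^\infty}\lesssim A2^{j/2}$. By Bernstein's inequality and \eqref{eq U}, every
$F\in\{\theta^+,\theta^-,\partial_1u,\partial_2u\}$ therefore satisfies
\begin{equation*}
  \|\dot\Delta_jF\|_{L^\infty}\lesssim\min\{A2^{j/2},X2^{-2j}\},\qquad j\in\mathbb{Z}.
\end{equation*}
Sum $F=\sum_j\dot\Delta_jF$, splitting where $2^{5j/2}=X/A$. This gives
\begin{equation}\label{eq interp}
  \|F\|_{L^\infty}\lesssim A^{\frac45}X^{\frac15},\quad [F]\lesssim A^{\frac35}X^{\frac25},\quad
  \|\nabla F\|_{L^\infty}\lesssim A^{\frac25}X^{\frac35},\quad [\nabla F]\lesssim A^{\frac15}X^{\frac45}.
\end{equation}
In particular $[F\,\nabla\tilde F]\lesssim AX$ for any two such functions $F,\tilde F$.

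For $a\in\R^2$ put $G_a(s,y)\triangleq(u(s,y)-u(s,a))\,\theta^\pm(s,y)$. A second derivative $\partial^\nu G_a$ is the sum
of $(u-u(s,a))\,\partial^\nu\theta^\pm$ and of three terms of the form $F\,\partial_i\tilde F$. Hence
$|\nabla^2G_a(s,y)-\nabla^2G_a(s,a)|\lesssim AX|y-a|^{1/2}$, and Lemma \ref{lem heat} gives
\begin{equation}\label{eq G}
  \big|\big(\nabla^3P_\sigma G_a(s)\big)(a)\big|\lesssim AX\sigma^{-1/2},\qquad 0<\sigma\leq1,\quad s\leq T .
\end{equation}

Now fix $t\in\,]0,T]$, $x\in\R^2$, a sign, and a multi-index $\beta$ with $|\beta|=3$. Let $\gamma$ solve
$\gamma'(s)=\pm u(s,\gamma(s))\,e_1$ on $[0,t]$ with $\gamma(t)=x$, and set
\begin{equation*}
  \Phi(s)\triangleq\big(\partial^\beta P_{t-s}\rho^\pm(s)\big)(\gamma(s)),\qquad\text{so that}\quad
  \Phi(t)=\partial^\beta\rho^\pm(t,x).
\end{equation*}
By \eqref{eq mild}, $P_{t-s}\rho^\pm(s)=P_t\rho_0^\pm\mp\int_0^sP_{t-r}(u\,\theta^\pm)(r)\dd r$, where $P_t\rho_0^\pm$ is
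smooth. The derivatives of $\partial^\beta P_{t-s}\rho^\pm(s)$ in $s$ and in $x_1$ are thus
$\mp\partial^\beta P_{t-s}(u\,\theta^\pm)(s)$ and $\partial^\beta P_{t-s}\theta^\pm(s)$. Both are continuous, since $m>4$.
As $\gamma$ moves horizontally, the chain rule gives
\begin{equation}\label{eq Phi}
  \Phi'(s)=\mp\big(\partial^\beta P_{t-s}G_{\gamma(s)}(s)\big)(\gamma(s)).
\end{equation}
Let $\tau\in\,]0,1]$. If $t\leq\tau$, then $|\Phi(0)|\leq\|\partial^\beta\rho_0^\pm\|_{L^\infty}$. If $t>\tau$, then
$|\Phi(t-\tau)|\lesssim M\tau^{-3}$ by Lemma \ref{lem heat}. Integrating \eqref{eq Phi} from $\max\{0,t-\tau\}$ to $t$ and
using \eqref{eq G}, we obtain
\begin{equation}\label{eq third}
  \sup_{t\leq T}\|\partial^\beta\rho^\pm(t)\|_{L^\infty}
  \leq\|\partial^\beta\rho_0^\pm\|_{L^\infty}+C_3M\tau^{-3}+C_3AX\tau^{1/2}.
\end{equation}

Fix $\tau$ with $C_3A\tau^{1/2}\leq\frac12$. For $\beta_1\geq1$, the functions $\partial^\beta\rho^\pm$ run through all
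second derivatives of $\theta^\pm$. So \eqref{eq third} yields
\begin{equation*}
  X\leq2\|\nabla^2\theta_0\|_{L^\infty}+2C_3M\tau^{-3},
\end{equation*}
which does not depend on $T$. By \eqref{eq interp}, $\theta$ is bounded in $W^{2,\infty}$ on $[0,T^*[$, and Theorem
\ref{thm local} gives $T^*=\infty$.

If $\partial_2^3\rho_0^\pm\in L^\infty$, then \eqref{eq third} with $\beta=(0,3)$ bounds the remaining third derivative
uniformly in time. Since $0\leq\rho^\pm\leq M$, interpolation gives $\rho^\pm\in L^\infty([0,\infty[;W^{3,\infty})$.
The other assertions are contained in Theorem \ref{thm local} and Proposition \ref{prop rho}. \qed

\section{Appendix}

The two species may also be damped at different orders:
\begin{equation}\label{eq gen}
  \partial_t\theta^\pm\pm\partial_1(u\,\theta^\pm)+|D|^{\alpha_\pm}\theta^\pm=0,\qquad u=U(\theta^+-\theta^-).
\end{equation}
For $\alpha_+\neq\alpha_-$, global existence is obtained in \cite[Section 6]{LMX} when both orders exceed $1$, and is stated
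for data small in $\Lm$ when one of them equals $1$. No smallness is needed.

\begin{proposition}
For all $(\alpha_+,\alpha_-)\in[1,2]^2$, Theorem \ref{thm glob} holds for \eqref{eq gen} and for the corresponding system
for $\rho^\pm$.
\end{proposition}

\begin{proof}
Every step above uses the dissipation in one equation at a time, and the estimates of $u$ do not involve $\alpha$.
Replace $P_t$ by $e^{-t|D|^{\alpha_\pm}}$ in the formulas for the sign $\pm$. In Section \ref{sec glob}, take the smaller of
the two constants $c_0$ and the larger of the two constants $C_3$. The proofs are otherwise unchanged.
\end{proof}

\end{document}
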